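\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Weak stable foliations of Anosov flows are Levi-flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real analytic foliation of a closed $3$-manifold by oriented surfaces can be complexified, and is therefore the Levi foliation of a hypersurface in a complex surface. This procedure does not apply to the weak foliations of Anosov flows, which are not even $C^2$ unless the flow is orbit equivalent to an algebraic one.

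We prove that the weak stable foliation of an Anosov flow on a closed $3$-manifold is nevertheless the Levi foliation of a topological hypersurface in a complex surface, under the sole (and necessary) condition that the foliation is orientable. The embedding may be taken to be H\"older with any given exponent less than one. The complex surface is a space of pairs of nearby leaves, and its complex structure comes from bounded solutions of a leafwise $\bar\partial$-equation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real hypersurface in a complex surface is called \emph{Levi-flat} if it is foliated by holomorphic curves. The realisation problem asks which foliations of closed $3$-manifolds arise in this way.

Real analytic foliations by oriented surfaces do, by complexification \cite{AF}. Barrett \cite{Barrett} found that the Reeb foliation of $S^3$ is not realised by any smooth hypersurface, but that it is realised by one with a corner along the torus leaf. Further obstructions to smooth realisation were given in \cite{BI,KO}, and further piecewise analytic constructions in \cite{FL}. Barrett's example shows that the problem has a topological version, whose answer differs from that of the smooth one.

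\begin{defn}
Let $\cF$ be a codimension one foliation of a closed $3$-manifold $M$. A \emph{Levi-flat realisation} of $\cF$ is a topological embedding $\iota$ of $M$ in a complex surface such that, in suitable holomorphic coordinates around each of its points,
\[
\iota(M)=\big\{(z,w(z,x)) : z\in\bbD,\ x\in(-1,1)\big\}.
\]
Here $w$ is continuous, holomorphic in $z$ and injective in $x$, and the graphs $x=\mathrm{const}$ are the images of plaques of $\cF$.
\end{defn}

This paper is about the weak stable foliations of Anosov flows. Deroin and Dupont \cite{DD} call a Levi-flat hypersurface \emph{Anosov} if it realises such a foliation, and they prove that a surface of general type contains no Anosov Levi-flat of class $C^1$. The algebraic flows provide examples in other surfaces. The geodesic flow of a hyperbolic surface gives one in a flat $\bbC P^1$-bundle, which becomes merely H\"older when the monodromy is deformed to a quasi-Fuchsian group. Suspensions of toral automorphisms give examples in Inoue surfaces.

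There are many more Anosov flows than these: non-transitive ones \cite{FW}, flows on graph manifolds \cite{HT} and on hyperbolic manifolds \cite{Goodman}, and the large families of \cite{BBY}. By work of Ghys \cite{Ghys} and Barbot \cite{Barbot}, their weak stable foliations cannot be of class $C^2$ unless the flow is orbit equivalent to an algebraic one. So they cannot be complexified. In fact, no realisation of such a foliation can be a $C^2$ embedding, because a Levi foliation is as regular as the hypersurface that carries it \cite{BF}. As far as we know, no weak foliation of a flow that is not orbit equivalent to an algebraic one had been realised, in any regularity. Our main result solves the topological realisation problem for all Anosov flows in dimension three.

\begin{thm}\label{thm: main}
Let $\cF$ be the weak stable foliation of a $C^\infty$ Anosov flow on a closed $3$-manifold $M$. Then $\cF$ admits a Levi-flat realisation if and only if $T\cF$ is orientable.

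In that case, for every $\kappa<1$ there is a realisation $\iota:M\to X$ which is H\"older of exponent $\kappa$. The surface $X$ is homeomorphic to an open interval bundle over $M$, with $\iota$ as its zero section.
\end{thm}

Orientability is necessary because holomorphic curves are oriented. Reversing time gives the same statement for weak unstable foliations.

We take $X$ to be the space of short arcs transverse to $\cF$. The two endpoints of an arc lie on two leaves, and sliding the arc between these leaves defines a foliation of $X$ by surfaces. If $a$ and $b$ are the transverse coordinates of the endpoints, then the holonomy of this foliation has the form $(a,b)\mapsto(g(a),g(b))$. It fails to preserve the conformal structure $da+i\,db$ by an amount $\log(g'(b)/g'(a))$, which tends to zero near $M$. We do not try to find an invariant conformal structure. As in the construction of the Bers fibre space \cite{Bers}, it is enough to find one that varies holomorphically along the leaves, and it only needs to be bounded and measurable across them. This is a linear $\bar\partial$-problem. The flow singles out a point at infinity on each leaf, a fact which is also central to \cite{DD}, and this allows us to solve the problem equivariantly by means of a formula of Jones \cite{Jones}.

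The transverse conformal structure provides one of the two complex coordinates. The other comes from a map to $\bbC$ that immerses the leaves, in the spirit of the leafwise branched covers of \cite{Calegari}. Our map is only defined away from a solid torus. Gluing the solid torus back in changes the complex structure of the leaves, and we close this loop using Schauder's fixed point theorem.

The theorem leaves two natural questions, which our method does not answer.

\begin{quest}
For which Anosov flows can $X$ be taken to be compact? For which ones can $\iota$ be taken to be Lipschitz?
\end{quest}

\begin{quest}
Does every smooth oriented foliation without compact leaves admit a Levi-flat realisation?
\end{quest}

\section{Pairs of nearby leaves}\label{sec: pairs}

Let $\varphi^\tau$ be a $C^\infty$ Anosov flow on a closed connected Riemannian $3$-manifold $M$, with generator $V$ and splitting $TM=\bbR V\oplus E^s\oplus E^u$. We assume from now on that $T\cF=\bbR V\oplus E^s$ is oriented. The letters $F$ and $F'$ denote leaves of the lift of $\cF$ to the universal cover $\tM$, with their induced metrics. We use the following standard facts.

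\begin{enumerate}
\item[(A1)] The plane field $T\cF$ is of class $C^{1+\alpha}$ for some $\alpha\in(0,1)$ \cite{Hasselblatt}. So $\cF$ is locally defined by $C^{1+\alpha}$ submersions to $\bbR$, which we call \emph{transverse coordinates}.
\item[(A2)] The orbit space of the lifted flow is a plane, on which the two weak foliations induce transverse foliations by lines \cite{Barbot,Fenley}. In particular, each $F$ is a closed embedded plane, and a transversal to $\cF$ in $\tM$ meets $F$ at most once.
\item[(A3)] The foliation $\cF$ has no compact leaf. Hence, on a connected finite cover where it is co-oriented, any point can be joined to any other by a positive transversal \cite{Novikov}.
\end{enumerate}

Fix a smooth line field transverse to $\cF$. On $\tM$ it is tangent to a unit speed flow $\psi^s$, which deck transformations preserve up to the sign of $s$. Let
\[
X_\eps:=\big(\tM\times(-\eps,\eps)\big)\big/\pi_1(M)
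\]
be the resulting interval bundle. A point $(p,s)$ determines a pair of leaves $F\ni p$ and $F'\ni\psi^s(p)$. Conversely, given a pair $(F,F')$ and a point $p\in F$, there is at most one $s$ with $\psi^s(p)\in F'$. We set
\[
D(p)=D_{F,F'}(p):=|s|,
\]
and $D(p):=\infty$ if there is no such $s$. By (A2), the function $D:F\to[0,\infty]$ is continuous.

\begin{lem}\label{lem: separation}
The following hold, with constants that do not depend on $(F,F')$.
\begin{enumerate}
\item[(i)] For every $R$ there is $C_R$ such that $D(q)\le C_RD(p)$ whenever $\dist_F(p,q)\le R$ and $D(p)\le 1/C_R$.
\item[(ii)] There are $\eps_0,\lambda,C>0$ such that $D(\varphi^{-\tau}p)\le Ce^{-\lambda\tau}D(p)$ whenever $D(p)\le\eps_0$ and $\tau\ge0$.
\item[(iii)] The set $O:=\{p\in F: D(\varphi^{-\tau}p)\to0\text{ as }\tau\to+\infty\}$ is a connected (possibly empty) union of orbits.
\end{enumerate}
\end{lem}

\begin{proof}
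Statement (i) holds because the holonomy along paths of length at most $R$ is uniformly Lipschitz. If one of $D(p)$ and $\dist(p,F')$ is small, then the two are comparable, and the local strong unstable manifold of $p$ meets $F'$ at a comparable distance from $p$. As $F'$ is invariant under the flow, this proves (ii).

It also shows that $p\in O$ if and only if the weak unstable leaf of $p$ meets $F'$. If $F=F'$ then $O=F$. Otherwise, two unstable leaves that meet both $F$ and $F'$ bound, together with $F$ and $F'$, a compact quadrilateral in the orbit space. An unstable leaf that enters it through $F$ has to leave it, and can only do so through $F'$. This proves (iii).
\end{proof}

Let $x$ be a transverse coordinate whose domain contains the arc from $p$ to $\psi^s(p)$. We write
\begin{equation}\label{eq: t}
a:=x(p),\qquad b:=x(\psi^sp),\qquad t:=\frac{a+ib}{1+i}=\frac{a+b}2+i\,\frac{b-a}2 .
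\end{equation}
Locally, fixing $t$ is the same as fixing the pair $(F,F')$. The zero section $M\subset X_\eps$ is given by $\im t=0$, and on it $t=x$.

Choose finitely many transverse coordinates $x_j$ whose domains cover $M$, and a smooth partition of unity $\theta_j$ subordinate to that cover. The ratio $dx_j/dx$ is a non-vanishing $C^\alpha$ function which is locally constant along the leaves. For $s$ small, let
\[
\sigma_x(p,s):=\sum_j\theta_j(p)\,c_j(p,s),\qquad
c_j(p,s):=\log\frac{(dx_j/dx)(\psi^sp)}{(dx_j/dx)(p)} .
\]
Then $\sigma_x=O(|s|^\alpha)$. If $x'=g(x)$, then $\sigma_x-\sigma_{x'}=\log(g'(b)/g'(a))$. It follows that, for any complex valued function $u$ on $X_\eps$, the complex line spanned by the form $da+ie^{\sigma_x-u}db$ does not depend on $x$. When $u$ and $\eps$ are small, that line is also spanned by
\begin{equation}\label{eq: mu}
dt+\mu_x\,d\bar t,\qquad\text{where}\quad \mu_x:=i\tanh\big((\sigma_x-u)/2\big).
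\end{equation}
In other words, $\mu_x$ transforms as a Beltrami coefficient under the orientation preserving $C^1$ maps $(a,b)\mapsto(g(a),g(b))$.

Now fix $(F,F')$, and regard $\sigma_x$ as a function on an open subset of $F$. The $c_j$ are then locally constant. Therefore $\beta:=d\sigma_x=\sum_jc_j\,d\theta_j$ is a continuous real $1$-form on the part of $F$ where $D$ is small. It does not depend on $x$, and it satisfies
\begin{equation}\label{eq: beta}
|\beta|\le CD^\alpha .
\end{equation}

\section{The \texorpdfstring{$\bar\partial$}{d-bar}-equation along the leaves}

We want to choose $u$ so that $\mu_x$ is holomorphic along the leaves. The complex structure of the leaves will only be determined in Section~\ref{sec: complex structure}, so we treat a whole class of them at once.

\begin{defn}
A complex structure $J$ on the oriented surface $F$ is \emph{$K$-regular} if every ball of radius $1/K$ carries a holomorphic coordinate which is $K$-bi-Lipschitz. We write $J_n\to J$ if every point has a neighbourhood on which holomorphic coordinates for the $J_n$ converge uniformly to a holomorphic coordinate for $J$.
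\end{defn}

\begin{thm}\label{thm: dbar}
Given $K$, there is a constant $C$ such that the following holds for all sufficiently small $\eps$. To every pair $(F,F')$ and every $K$-regular structure $J$ on $F$, one can assign a continuous function $u:F\to\bbC$ in such a way that:
\begin{enumerate}
\item[(i)] $|u|\le C\eps^\alpha$, and the functions $\sigma_x-u$ are $J$-holomorphic on $\{D<\eps\}$;
\item[(ii)] the assignment commutes with deck transformations;
\item[(iii)] if $(F,F')$ is fixed and $J_n\to J$ are $K$-regular, then $u_n\to u$ pointwise.
\end{enumerate}
\end{thm}

The proof takes up the rest of this section. Constants may depend on $K$, but not on $\eps$, $F$, $F'$ or $J$.

\subsection{Uniformisation of the leaves}

Let $\bbH$ be the upper half-plane with its hyperbolic metric.

\begin{lem}\label{lem: uniformisation}
There are constants $C$ and $R$, and a $C$-bi-Lipschitz biholomorphism $\Psi:\bbH\to(F,J)$, with the following property. For every $z\in\bbH$, the forward orbit of $\Psi(z)$ is at Hausdorff distance at most $R$ from the image of the vertical ray above $z$, and every full orbit is at Hausdorff distance at most $R$ from the image of a vertical line. The map $\Psi$ is unique up to real affine automorphisms of $\bbH$.
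\end{lem}

\begin{proof}
Choose $T$ such that $\varphi^T$ multiplies leafwise areas by at most $1/4$. A compactly supported Lipschitz function $f$ on $F$ satisfies $\|f\circ\varphi^T\|_2\ge2\|f\|_2$, so
\[
\|f\|_2\le\|f\circ\varphi^T-f\|_2\le\int_0^T\|(Vf)\circ\varphi^\tau\|_2\,d\tau\le C\|\nabla f\|_2 .
\]
The Dirichlet integrals for the metric and for $J$ are comparable. Hence the $J$-capacity in $F$ of a ball of given radius is uniformly bounded below. In particular $(F,J)$ is not isomorphic to $\bbC$, so it is a disc.

Let $f_p:F\to\bbD$ be a Riemann map with $f_p(p)=0$, and let $h$ be a $K$-bi-Lipschitz holomorphic coordinate on the ball of radius $1/K$ around $p$, with $h(p)=0$. The function $f_p\circ h^{-1}$ is univalent on a disc of uniform radius. Its derivative at $0$ is bounded above by the Schwarz lemma. It is also bounded below: otherwise, by Koebe's distortion theorem, $f_p$ would send a ball of fixed radius into a set of arbitrarily small capacity. By Koebe's theorem again, the same bounds hold near $0$. So the Poincar\'e metric of $(F,J)$ is uniformly bi-Lipschitz to the given one.

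The $1$-form on $F$ that vanishes on $E^s$ and takes the value $1$ on $V$ is closed and bounded. Its primitive is a Lipschitz function that increases at unit speed along orbits. The orbits are therefore uniform quasi-geodesics. Any two forward orbits in $F$ stay at bounded distance from each other, so they have a common endpoint, which we place at $\infty$. The remaining claims follow from the Morse lemma.
\end{proof}

Fix a continuous function $\chi:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. Define functions $m$ and $g$ on $\bbH$ by
\begin{equation}\label{eq: m and g}
m:=\big(\chi(D/\eps)\,(D/2\eps)^\alpha\big)\circ\Psi,\qquad
\Psi^*\big(\chi(D/\eps)\,\beta\big)=\bar g\,dz+g\,d\bar z,
\end{equation}
where both expressions are extended by zero outside $\{D<2\eps\}$. Then $m:\bbH\to[0,1]$ is continuous, and \eqref{eq: beta} gives
\begin{equation}\label{eq: bound on g}
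|g(z)|\le C\eps^\alpha\,m(z)/\im z\qquad\text{almost everywhere.}
\end{equation}

\begin{lem}\label{lem: vertical}
There are $\gamma,C,A>0$ such that the following holds for small $\eps$. If $0<v<v_0$ and $D(\Psi(\xi+iv_0))\le2\eps$, then
\begin{equation}\label{eq: decay}
m(\xi+iv)\le C(v/v_0)^\gamma .
\end{equation}
Consequently,
\begin{equation}\label{eq: vertical}
\int_0^\infty m(\xi+iv)\,\frac{dv}v\le A\qquad\text{for all }\xi\in\bbR .
\end{equation}
\end{lem}

\begin{proof}
Let $p=\Psi(\xi+iv)$. Its forward orbit passes within $R$ of $\Psi(\xi+iv_0)$, at a time $\tau\ge C^{-1}\log(v_0/v)-C$. By Lemma~\ref{lem: separation}(i), we have $D(\varphi^\tau p)\le2C_R\eps\le\eps_0$. By Lemma~\ref{lem: separation}(ii), we get $D(p)\le C\eps e^{-\lambda\tau}$, which gives \eqref{eq: decay}. Applying \eqref{eq: decay} to every $v_0$ with $m(\xi+iv_0)\ne0$ gives \eqref{eq: vertical}.
\end{proof}

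\subsection{Bounded solutions}

The next lemma is a variant of Jones' formula \cite{Jones}. We include the proof, because we need a bound in the interior of $\bbH$, and because one of the estimates is used again later. Let $dA$ denote Euclidean area. For $z,\omega\in\bbH$, set
\begin{align*}
E(z,\omega)&:=\int_{\im w\le\im\omega}\Big(\frac i{\omega-\bar w}-\frac i{z-\bar w}\Big)\frac{m(w)}{\im w}\,dA(w),\\
G(z,\omega)&:=\frac1{\pi(z-\omega)}\Big(\frac{\omega-\bar\omega}{z-\bar\omega}\Big)^2e^{E(z,\omega)} .
\end{align*}
The bracket in the first line is $O((1+|w|)^{-2})$. So, by \eqref{eq: vertical}, the integral converges absolutely and is holomorphic in $z$.

\begin{lem}\label{lem: Jones}
Let $m:\bbH\to[0,1]$ satisfy \eqref{eq: vertical}, and let $|g|\le Bm/\im z$. Then
\begin{equation}\label{eq: u}
u(z):=\int_\bbH G(z,\omega)\,g(\omega)\,dA(\omega)
\end{equation}
is continuous, satisfies $|u|\le C(A)B$, and solves $\partial u/\partial\bar z=g$ in the sense of distributions.
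\end{lem}

\begin{proof}
Fix $z$, and put
\[
d\nu(w):=\frac{m(w)\,dA(w)}{|z-\bar w|^2},\qquad
\Lambda(y):=\nu\{\im w\le y\},\qquad
\rho(\omega):=\frac{\im\omega}{|z-\bar\omega|}\le1 .
\]
The function $\Lambda$ is finite and locally absolutely continuous. We have $\re\big(i/(z-\bar w)\big)=(\im z+\im w)/|z-\bar w|^2$. Writing $y=\im\omega$, this gives
\[
\re E(z,\omega)\le A\int_\bbR\frac{2y\,d\xi}{(\re\omega-\xi)^2+y^2}-\Lambda(y)=2\pi A-\Lambda(y).
\]
On the hyperbolic ball $|z-\omega|<\frac12|z-\bar\omega|$, the integrand of \eqref{eq: u} is at most $CB/(|z-\omega|\im z)$, so this ball contributes at most $CB$. Outside that ball,
\begin{equation}\label{eq: far}
|G(z,\omega)g(\omega)|\,dA(\omega)\le CB\,\rho(\omega)\,e^{-\Lambda(\im\omega)}\,d\nu(\omega).
\end{equation}
Since $\int e^{-\Lambda(\im\omega)}d\nu=\int e^{-\Lambda}d\Lambda\le1$, we conclude that $\int|Gg|\,dA\le CB$ for every $z$.

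The kernel $G(z,\omega)$ is $1/\pi(z-\omega)$ times a holomorphic function of $z$ that equals $1$ at $z=\omega$. So $\partial u/\partial\bar z=g$, by Fubini's theorem. Near a given point, $u$ is the sum of the integral over a compact neighbourhood, which is continuous, and of a bounded pointwise limit of holomorphic functions, which is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dbar}, parts (i) and (ii)]
Apply Lemma~\ref{lem: Jones} to the functions \eqref{eq: m and g}, and transport $u$ to $F$ using $\Psi$. The bound on $u$ follows from \eqref{eq: bound on g}, and $\sigma_x-u$ is holomorphic on $\{D<\eps\}$ by Weyl's lemma. Formula \eqref{eq: u} is invariant under real affine changes of variable, when $m$ is treated as a function and $g\,d\bar z$ as a form. So $u$ does not depend on the choice of $\Psi$, which implies (ii).
\end{proof}

\subsection{Dependence on the complex structure}

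\begin{proof}[Proof of Theorem~\ref{thm: dbar}, part (iii)]
Fix $p\in F$, and normalise the uniformisations by $\Psi_n(i)=\Psi(i)=p$. A subscript $n$ refers to $J_n$. The maps $\Psi_n$ are uniformly bi-Lipschitz. Any limit of a subsequence is a biholomorphism onto $(F,J)$ with the properties of Lemma~\ref{lem: uniformisation}, and so equals $\Psi$. Hence $\Psi_n\to\Psi$ and $m_n\to m$ locally uniformly, and $g_n\to g$ weak-$*$ on compact sets. We must show that \eqref{eq: u} passes to the limit at $z=i$.

We first prove that $E_n(i,\omega)\to E(i,\omega)$ for every $\omega$. By \eqref{eq: vertical} and dominated convergence, it suffices to check that, for almost every $\xi$,
\begin{equation}\label{eq: no mass at boundary}
\lim_{\delta\to0}\ \limsup_n\int_0^\delta m_n(\xi+iv)\,\frac{dv}v=0 .
\end{equation}
Let $O$ be as in Lemma~\ref{lem: separation}(iii). The function $m_n$ vanishes outside $\Psi_n^{-1}(O)$, so we may assume that $O$ is not empty. For an orbit $\ell\subset F$, let $e(\ell)\in\bbR$ be the backward endpoint of $\Psi^{-1}(\ell)$. Since orbits are uniform quasi-geodesics, we have $e_n(\ell)\to e(\ell)$. The map $e$ is monotone, because orbits are disjoint. It is also surjective, because the orbits through $\Psi(\xi+iv)$ accumulate, as $v\to0$, on an orbit that ends at $\xi$. The endpoints of the orbits in $O$ therefore form an interval $I$.

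If $\xi\in I$, then Lemma~\ref{lem: separation}(i) provides $v_0$ with $D(\Psi(\xi+iv_0))<\eps$. The same inequality holds for $\Psi_n$ when $n$ is large, and \eqref{eq: no mass at boundary} follows from \eqref{eq: decay}. If $\xi\notin\bar I$, choose an orbit $\ell$ with $e(\ell)$ strictly between $\xi$ and $\bar I$. For large $n$, the curve $\Psi_n^{-1}(\ell)$ separates $\Psi_n^{-1}(O)$ from a fixed Euclidean neighbourhood of $\xi$. So $m_n$ vanishes on that neighbourhood. This proves \eqref{eq: no mass at boundary} for all $\xi\notin\partial I$.

As $\re E_n\le2\pi A$, it follows that $G_n(i,\cdot)\to G(i,\cdot)$ in $L^1_{\mathrm{loc}}$. So the integrals \eqref{eq: u} over any fixed compact set converge. It remains to show that the integrals over the complements of large compact sets are uniformly small.

The sets $\{\rho\ge\delta,\ \im\omega\le Y\}$ are compact and exhaust $\bbH$. By \eqref{eq: far}, the region $\{\rho<\delta\}$ contributes $O(\delta)$. For fixed $\delta$, the region $S_Y:=\{\rho\ge\delta,\ \im\omega>Y\}$ contributes at most a constant times
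\begin{equation}\label{eq: tail}
\min\big(\nu_n(S_Y),\,e^{-\Lambda_n(Y)}\big).
\end{equation}
The set $\{\rho\ge\delta\}$ lies within bounded distance of the vertical ray above $i$. So there is a metric neighbourhood $U\subset F$ of the forward orbit of $p$, of finite radius, that contains $\Psi_n\{\rho\ge\delta\}$ for all $n$. Conversely, $\rho$ is uniformly bounded below on $\Psi_n^{-1}(U)$. Now $d\nu_n$ is $m_n\rho^2$ times the hyperbolic area. So, on $U$, the measures $(\Psi_n)_*\nu_n$ are uniformly comparable to the fixed measure $\nu_F$ with density $\chi(D/\eps)(D/2\eps)^\alpha$.

If $\nu_F(U)<\infty$, then $\nu_n(S_Y)\to0$ as $Y\to\infty$, uniformly in $n$. If $\nu_F(U)=\infty$, then $\Lambda_n(Y)\to\infty$, uniformly in $n$. In both cases \eqref{eq: tail} tends to zero uniformly. The same bounds hold for $J$, so $u_n(p)\to u(p)$.
\end{proof}

\section{Leafwise immersions}

The goal of this section is to immerse the leaves in $\bbC$ away from a solid torus, in a way that is real analytic near the boundary of that solid torus.

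\begin{prop}\label{prop: immersion}
There exist a number $r>1$ and a solid torus $N\subset M$ with bi-Lipschitz coordinates
\[
(\zeta,x):N\to\{|\zeta|\le r\}\times\bbR/\bbZ,
\]
where $x$ is a transverse coordinate defined on a neighbourhood of $N$, together with a $C^1$ map $Z$ from $M_0:=M\setminus\{|\zeta|<1\}$ to $\bbC$ and a holomorphic function $\Phi$ on $\bbC^\times\times\bbC/\bbZ$, such that:
\begin{enumerate}
\item[(i)] $Z$ restricts to an orientation preserving immersion on every leaf;
\item[(ii)] $Z=\Phi(\zeta,x)$ and $\partial_\zeta\Phi(\zeta,x)\ne0$ for $1\le|\zeta|\le r$ and $x\in\bbR/\bbZ$.
\end{enumerate}
\end{prop}

By a \emph{box}, we mean a $C^1$ embedded copy of $[0,1]^2\times[0,1]$ whose horizontal squares are plaques.

\begin{proof}
Lemma~\ref{lem: boxes} below, applied to $V$, gives a finite disjoint union $B_1$ of boxes and a smooth function $v_1$ with $Vv_1>0$ outside the interior of $B_1$. Since $T\cF$ is oriented, there is a $C^1$ vector field $Y$ such that $(V,Y)$ is a positive frame of $T\cF$. After adding a multiple of $V$ to $Y$, we may assume that $Yv_1=0$ outside $B_1$.

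The components of $B_1$ are contained in the interiors of slightly larger disjoint flow boxes for $V$. On each of these there is a coordinate which is constant along $V$ and strictly monotone along $Y$, so no forward orbit of $Y$ stays in one of them. We may therefore apply Lemma~\ref{lem: boxes} to $Y$, with $\Omega=M\setminus B_1$. This gives a union of boxes $B_2$, disjoint from $B_1$, and a $C^1$ function $v_2$ with $Yv_2>0$ outside $B_2$. Outside $B_1\cup B_2$ we have
\[
dv_1\wedge dv_2(V,Y)=Vv_1\cdot Yv_2>0,
\]
so $v_1+iv_2$ is an orientation preserving leafwise immersion there.

Enlarge all the boxes slightly, keeping them disjoint, and choose in each one a smooth transverse arc that crosses all its plaques. By (A3) and general position, these arcs lie on a single smoothly embedded closed transversal. As $T\cF$ is oriented, that transversal has a tubular neighbourhood with $C^1$ coordinates $(\zeta,x)\in\{|\zeta|<2\}\times\bbR/\bbZ$, where $x$ is a transverse coordinate and $\zeta$ is positively oriented. Contracting the plaques of the boxes towards the arcs, we get a leaf preserving $C^1$ diffeomorphism $H$ that sends $B_1\cup B_2$ into $\{|\zeta|<1/2\}$. Let $Z:=(v_1+iv_2)\circ H^{-1}$.

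After a $C^1$-small perturbation of $Z$, we may assume that its restriction to the torus $|\zeta|=1$ is a Laurent polynomial $\Phi$ in $\zeta$ and $e^{2\pi ix}$. We have $\partial_\zeta\Phi\ne0$ on that torus, because $Z$ immerses the circles $x=\mathrm{const}$. The equation $Z=\Phi(\zeta',x)$ then defines $C^1$ coordinates $(\zeta',x)$ near the torus, with $\zeta'=\zeta$ on it. They are positively oriented, so $|\zeta'|>1$ on the side where $|\zeta|>1$. We use $\zeta$ on the inside of the torus and $\zeta'$ on the outside, and take $r$ close to $1$.
\end{proof}

It remains to prove the lemma used above. The way in which the transversals are made disjoint goes back to Wilson \cite{Wilson}.

\begin{lem}\label{lem: boxes}
Let $Y$ be a non-vanishing $C^1$ vector field tangent to $\cF$. Let $\Omega\subset M$ be an open set that contains a compact set meeting every forward orbit of $Y$. Then there are finitely many disjoint boxes in $\Omega$, which are flow boxes for $Y$, and a $C^1$ function $v$ with $Yv\ge1$ outside their interiors. If $Y$ is smooth, then $v$ is smooth.
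\end{lem}

\begin{proof}
Call \emph{rectangle} a $C^1$ embedded square which is transverse to $Y$ and which the plaques of $\cF$ cut along its horizontal segments. By compactness, there are finitely many small rectangles in $\Omega$ whose union meets every forward orbit.

We make them disjoint by induction. A short orbit segment through a point of the next rectangle meets the previous rectangles in a finite set. So, after subdividing the next rectangle into small enough pieces, we can slide these pieces along the flow, by distinct small times, to make them disjoint from the previous rectangles and from each other. The new union still meets every forward orbit.

Enlarge the rectangles slightly and thicken them along the flow $Y^\tau$, to get disjoint boxes. Let $\theta\ge0$ be a smooth function which is supported in the interiors of the boxes and positive on the rectangles. By compactness, after multiplying $\theta$ by a constant, there is $T$ such that $\frac1T\int_0^T\theta\circ Y^\tau d\tau\ge1$ everywhere. The function $v:=\int_0^T(1-\tau/T)\,\theta\circ Y^\tau d\tau$ satisfies
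\[
Yv=\frac1T\int_0^T\theta\circ Y^\tau d\tau-\theta\ \ge\ 1-\theta .\qedhere
\]
\end{proof}

\section{The complex structure on the space of pairs}\label{sec: complex structure}

We are looking for holomorphic coordinates $(\zeta,w)$ over the solid torus in which $\Phi(\zeta,w)$ matches the immersion on the outside. The function $w$ will be close to $x$, but not equal to it. So the immersion has to be modified near $N$, and this affects the equation that determines $w$.

\subsection{A fixed point problem}

Fix $1<r_1<r_2<r$. By (A2), each lift of $N$ to $\tM$ is a tube $\{|\zeta|\le r\}\times\bbR$ that meets every leaf in at most one plaque. If a tube meets $F$ and $F'$, at the levels $a$ and $b$, then \eqref{eq: t} defines a parameter $t\in\bbC/\bbZ$. Let $\delta:=\eps/C_0$, where $C_0$ is so large that $|\im t|\le\delta$ implies $D_{F,F'}<\eps$ on the whole plaque at level $a$.

For a small constant $\eta>0$, let $\cK$ be the set of continuous functions
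\[
k:\{|\zeta|\le r_2\}\times\bbC/\bbZ\to\bbC
\]
that are bounded by $\eta$, are $\eta$-Lipschitz in $\zeta$, are holomorphic in $\zeta$ for $|\zeta|<r_1$, and vanish when $|\zeta|=r_2$ or $|\im t|\ge\delta$. This is a non-empty convex set, closed in the uniform norm.

Given $k\in\cK$ and a pair $(F,F')$, we define a function $Z_k$ on the part of $F$ that lies over $M_0$. In each tube that meets both leaves, we set
\begin{equation}\label{eq: Zk}
Z_k:=\Phi\big(\zeta,\,a+k(\zeta,t)\big)\qquad\text{for }1\le|\zeta|\le r_2 ,
\end{equation}
and elsewhere we set $Z_k:=Z$. The difference $Z_k-Z$ is $O(\eta)$-Lipschitz. We fix $\eta$, independently of $\eps$, so small that $Z_k$ is uniformly locally bi-Lipschitz and orientation preserving, and that $\partial_\zeta\Phi(\zeta,w)\ne0$ for $1\le|\zeta|\le r$ and $|\im w|\le\eta$.

On the annuli $1<|\zeta|<r_1$, the function $Z_k$ is holomorphic in $\zeta$. So the local coordinates $Z_k$ over the interior of $M_0$, and $\zeta$ over $\{|\zeta|<r_1\}$, define a complex structure $J_k$ on $F$. It depends on $F'$, and it is $K$-regular for a constant $K$ that is independent of $\eps$, $k$, $F$ and $F'$. If $k_n\to k$ uniformly, then $J_{k_n}\to J_k$.

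Applying Theorem~\ref{thm: dbar} to all the triples $(F,F',J_k)$, we get a function $u_k$ on $X_\eps$ with $|u_k|\le C\eps^\alpha$.

\begin{lem}
The function $u_k$ is Borel.
\end{lem}

\begin{proof}
The set of $(p,s)$ for which $F'$ meets a given lifted open foliation chart (or a given tube) is open, and the level at which it does so is continuous on that set. So the values of $D_{F,F'}$, $\beta$ and $Z_k$ at a point $q\in F$ are Borel functions of $(p,s,q)$.

Let $\Psi_{p,s}\in C(\bbH,\tM)$ be the uniformisation of $(F,J_k)$ that sends $i$ to $p$. It is characterised by this normalisation, by the bounds in Lemma~\ref{lem: uniformisation}, and by holomorphicity. The last condition can be tested by countably many Morera integrals. So the map $(p,s)\mapsto\Psi_{p,s}$ has a Borel graph, and is therefore Borel \cite[Thm.~14.12]{Kechris}. The result follows by applying Fubini's theorem to \eqref{eq: u}.
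\end{proof}

Let $x$ be the transverse coordinate of the tube. For $|\im t|<\delta$, let $\mu_k(\zeta,t)$ be the coefficient \eqref{eq: mu} associated to $u_k$, evaluated at the point $(\zeta,a)$ for the pair of leaves at levels $a$ and $b$. For other values of $t$, set $\mu_k(\zeta,t):=0$. This function is Borel and $1$-periodic in $t$, and it is bounded by $C\eps^\alpha$. For each $t$, it is $J_k$-holomorphic on the plaque $|\zeta|<r$. It is therefore holomorphic in $\zeta$ for $|\zeta|<r_1$ and, by the Cauchy estimates, $C\eps^\alpha$-Lipschitz in $\zeta$ for $|\zeta|\le r_2$.

Let $w_k(\zeta,\cdot)$ be the quasiconformal homeomorphism of $\bbC$ with Beltrami coefficient $\mu_k(\zeta,\cdot)$ that fixes $0$ and $1$. It conjugates $t\mapsto t+1$ to a conformal automorphism without fixed points that sends $0$ to $1$. So $w_k(\zeta,t+1)=w_k(\zeta,t)+1$.

\begin{prop}\label{prop: fixed point}
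If $\eps$ is small enough, then there is $k\in\cK$ such that
\[
a+k(\zeta,t)=w_k(\zeta,t)\qquad\text{for }|\zeta|\le r_1\text{ and }|\im t|\le\delta/2 .
\]
\end{prop}

\begin{proof}
Let $\chi_1$ be a smooth function with $\chi_1=1$ on $[0,r_1]$ and $\chi_1(r_2)=0$. Recall that $a=\re t-\im t$, and set
\[
(\cT k)(\zeta,t):=\chi_1(|\zeta|)\,\chi\big(2|\im t|/\delta\big)\,\big(w_k(\zeta,t)-a\big).
\]
We use the facts (Q1)--(Q3) recalled in the appendix. By (Q1), the function $w_k$ is holomorphic in $\zeta$ for $|\zeta|<r_1$. By \eqref{eq: AB Lipschitz} and periodicity, on the strip $|\im t|\le\delta$ it satisfies $|w_k-t|\le C\eps^\alpha$ and is $C\eps^\alpha$-Lipschitz in $\zeta$. As $|t-a|\le2\delta$ on that strip, we get $\cT(\cK)\subset\cK$ for small $\eps$. By (Q2), the family $\cT(\cK)$ is equicontinuous, hence relatively compact.

If $k_n\to k$ uniformly, then $\mu_{k_n}\to\mu_k$ pointwise by Theorem~\ref{thm: dbar}(iii). So $\cT k_n\to\cT k$ pointwise by (Q3), and uniformly by equicontinuity. Thus $\cT$ is continuous, and Schauder's theorem provides a fixed point.
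\end{proof}

\subsection{Holomorphic charts}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $k$ be as in Proposition~\ref{prop: fixed point}. Let $X:=X_{\eps'}$, where $\eps'<\eps$ is so small that $|\im t|<\delta/2$ over $N$. We define charts of two kinds. In both cases the maps are continuous and injective, so they are homeomorphisms onto open sets by invariance of domain.

Over $\{|\zeta|<r_1\}$, we use the \emph{inner chart}
\[
\big(\zeta,\,w_k(\zeta,t)\big)\in\bbC\times\bbC/\bbZ .
\]
Over the interior of $M_0$, formula \eqref{eq: Zk} shows that $z:=Z_k$ is a continuous function on $X$. Let $x$ be a transverse coordinate, taken from a fixed finite family that includes the coordinate of the tube. The map $(z,t)$ is locally injective, since $t$ determines the pair of plaques and $z$ is a local coordinate on the first of them. So every point has a neighbourhood that $(z,t)$ identifies with a bidisc. On it, the coefficient $\mu_x(z,t)$ associated to $u_k$ is Borel in $t$, holomorphic in $z$, and bounded by $C\eps^\alpha$. Extend it by zero to all $t\in\bbC$, and let $w(z,\cdot)$ be the normalised quasiconformal map with this coefficient. We call $(z,w(z,t))$ an \emph{outer chart}.

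Consider two overlapping outer charts. They have the same first coordinate. Their second coordinates are holomorphic along the surfaces $t=\mathrm{const}$. Along the surfaces $z=\mathrm{const}$ they solve the same Beltrami equation, by the transformation rule for \eqref{eq: mu}, and so they differ by a conformal map. By Lemma~\ref{lem: separate}, the transition map is holomorphic.

Next, consider a point with $1<|\zeta|<r_1$. By Proposition~\ref{prop: fixed point}, we have $z=\Phi(\zeta,w_k)$ near that point. As $\partial_\zeta\Phi\ne0$, the functions $(z,w_k)$ are local holomorphic coordinates for the inner chart. On each surface $t=\mathrm{const}$, the function $z$ is holomorphic and locally injective in $\zeta$. So Lemma~\ref{lem: transversal} applies. It says that $w_k$, viewed as a function of $(z,t)$, is holomorphic in $z$, and quasiconformal in $t$ with coefficient $\mu_x(z,t)$, where $x$ is the coordinate of the tube. By Lemma~\ref{lem: separate}, the chart $(z,w_k)$ is compatible with the outer charts. We have thus made $X$ into a complex surface.

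In every chart, the zero section $M\subset X$ is the union of the graphs of the holomorphic functions $w(\cdot,t)$ for $t=x$ real, and these graphs are plaques of $\cF$. So the inclusion $\iota:M\to X$ is a Levi-flat realisation.

Finally, all our Beltrami coefficients are bounded by $c=C\eps^\alpha$. By (Q2) and \eqref{eq: AB Lipschitz}, the functions $w_k$, $k=\cT k$ and $w$ are locally Lipschitz in their first variable, and H\"older of exponent $(1-c)/(1+c)$ in the second. The functions $\zeta$, $x$ and $Z$ are locally Lipschitz. Therefore $\iota$ is H\"older of exponent $(1-c)/(1+c)$, which exceeds $\kappa$ when $\eps$ is small.
\end{proof}

\appendix

\section{Holomorphic families of quasiconformal maps}

For $\mu$ in the open unit ball of $L^\infty(\bbC)$, let $w^\mu$ be the quasiconformal homeomorphism of $\bbC$ with Beltrami coefficient $\mu$ that fixes $0$ and $1$. We use the following classical results \cite{AB,LV}.

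\begin{enumerate}
\item[(Q1)] For each $t$, the map $\mu\mapsto w^\mu(t)$ is holomorphic.
\item[(Q2)] For $\|\mu\|_\infty\le c<1$, the maps $w^\mu$ are uniformly H\"older of exponent $(1-c)/(1+c)$ on compact sets.
\item[(Q3)] Suppose that $\|\mu_n\|_\infty\le c<1$ and that $\mu_n\to\mu$ almost everywhere. Then $w^{\mu_n}\to w^\mu$ locally uniformly. Moreover, on any domain, an injective locally uniform limit of quasiconformal maps with coefficients $\mu_n$ is quasiconformal with coefficient $\mu$.
\end{enumerate}
By (Q1), (Q2) and the Cauchy estimates,
\begin{equation}\label{eq: AB Lipschitz}
|w^\mu(t)-w^{\mu'}(t)|\le C\|\mu-\mu'\|_\infty
\end{equation}
for $t$ in a compact set and $\|\mu\|_\infty,\|\mu'\|_\infty\le1/2$.

The first lemma is a version of Hartogs' theorem in which one of the two families of curves is only continuous.

\begin{lem}\label{lem: separate}
Let $w(z,t)$ and $w'(z,t)$ be continuous functions on a bidisc, holomorphic in $z$ and injective in $t$. Suppose that $w'(z,t)=H(z,w(z,t))$, where $H(z,\cdot)$ is holomorphic for every $z$. Then $H$ is holomorphic.
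\end{lem}

\begin{proof}
By invariance of domain, $H$ is a continuous function on an open subset of $\bbC^2$. Fix $(z_0,t_0)$. After subtracting the holomorphic function $w(z,t_0)$ from $w$, we may assume that $w(z,t_0)=0$. Near $(z_0,0)$ the function $H$ is bounded, so it has a uniformly convergent expansion $\sum_nh_n(z)w^n$. For $t\ne t_0$ the function $w(\cdot,t)$ has no zeros, and
\[
h_n(z)=\lim_{t\to t_0}\ w(z,t)^{-n}\Big(w'(z,t)-\sum_{j<n}h_j(z)\,w(z,t)^j\Big)
\]
uniformly near $z_0$. By induction, every $h_n$ is holomorphic.
\end{proof}

The second lemma says that the Beltrami coefficient of a holomorphic family can be read off on any holomorphic transversal.

\begin{lem}\label{lem: transversal}
Let $\mu(\zeta,t)$ be holomorphic in $\zeta$, Borel in $t\in\bbC$, and bounded by $c<1$. Put $w(\zeta,\cdot):=w^{\mu(\zeta,\cdot)}$. Let $\Phi$ be holomorphic near $(\zeta_0,w(\zeta_0,t_0))$, with value $z_0$ and with $\partial_\zeta\Phi\ne0$ at that point. Suppose that $\zeta\mapsto\Phi(\zeta,w(\zeta,t_0))$ has non-zero derivative at $\zeta_0$. For $(z,t)$ near $(z_0,t_0)$, let $\zeta(z,t)$ be the solution near $\zeta_0$ of $\Phi(\zeta,w(\zeta,t))=z$. Then
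\[
\hat w(z,t):=w(\zeta(z,t),t)
\]
is continuous, holomorphic in $z$, and quasiconformal in $t$ with coefficient $\mu(\zeta(z,t),t)$.
\end{lem}

\begin{proof}
By Rouch\'e's theorem, $\zeta(z,t)$ is well defined, continuous, and holomorphic in $z$. The function $\hat w$ is injective in $t$, because $(\Phi,w)$ are local coordinates and the graphs of the functions $w(\cdot,t)$ are disjoint.

Suppose first that $\mu$ is smooth, so that $w$ is smooth. On a curve $\Phi=z$ we have $d\zeta=-(\Phi_w/\Phi_\zeta)\,d\hat w$. Substituting this into $d\hat w=w_\zeta\,d\zeta+w_t(dt+\mu\,d\bar t)$ gives
\[
d\hat w=\frac{\Phi_\zeta\,w_t}{\Phi_\zeta+\Phi_w\,w_\zeta}\,(dt+\mu\,d\bar t),
\]
which is the claim.

In general, let $\mu_n$ be obtained by mollifying $\mu$ in the variable $t$. Apply Lebesgue's differentiation theorem for a countable dense set of $\zeta$, and then Vitali's theorem. This shows that, for almost every $t$, we have $\mu_n(\cdot,t)\to\mu(\cdot,t)$ locally uniformly. By (Q3) and equicontinuity, $w_n\to w$ locally uniformly in both variables. So $\zeta_n\to\zeta$ and $\hat w_n\to\hat w$ uniformly on a fixed neighbourhood of $(z_0,t_0)$. For each $z$, the coefficients $\mu_n(\zeta_n(z,t),t)$ of the maps $\hat w_n(z,\cdot)$ converge to $\mu(\zeta(z,t),t)$ for almost every $t$. The result follows from (Q3).
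\end{proof}

\end{document}
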